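\documentclass[11pt]{amsart}

\usepackage{a4wide, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
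\newcommand{\wt}{\widetilde}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\epsilon}{\varepsilon}

\title[Rough functional differential equations]{Rough functional differential equations under \\ a Lipschitz condition in the controlled path norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A differential equation driven by a c\`adl\`ag $p$-rough path, with $p \geq 1$ arbitrary, is shown to have a unique maximal solution whenever its path-dependent coefficient is non-anticipative and locally Lipschitz as a map between spaces of controlled paths. A stability estimate is obtained, with the optimal growth $\exp(CL^p)$ in the Lipschitz constant~$L$. Solutions are global if the coefficient is bounded, obeys a local growth bound of arbitrary order, and depends on the past through the supremum norm. In particular, the existence and uniqueness theorem of Kwossek, Neuenkirch and Pr\"omel holds without its $p$-variation and jump conditions, which answers a question raised by these authors.
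\end{abstract}

\maketitle

\section{Introduction}

In a stochastic functional differential equation, the coefficients may depend on the entire history of the solution. For semimartingale noise two hypotheses give well-posedness: the coefficients do not look into the future, and they are Lipschitz on path space, see e.g.~\cite{Moh84,Pro05}. The theory of rough paths~\cite{Lyo98,Gub04}, extended to signals with jumps in~\cite{FS17,FZ18}, replaces the stochastic integral by a deterministic one, whose integrands are controlled paths. It is natural to ask whether the same two hypotheses suffice there.

This paper concerns the \emph{rough functional differential equation} (RFDE)
\begin{equation}\label{eq: intro}
Y_t = y_t + \int_0^t F_s(Y) \dd \bX_s, \quad t \in [0,T],
\end{equation}
where $\bX$ is a c\`adl\`ag $p$-rough path, $y$ is a controlled path and $F$ is a non-anticipative map between spaces of controlled paths. For $p \in (2,3)$, Kwossek, Neuenkirch and Pr\"omel~\cite[Theorem~2.3]{KNP24} proved that~\eqref{eq: intro} has a unique solution if $F$ satisfies four growth estimates and two Lipschitz estimates on every subinterval. Three of the six concern the $p$-variation or the jumps of $F(Y)$, and \cite[Remark~2.2]{KNP24} leaves open whether conditions in the controlled path norm would be enough. Moreover, their Lipschitz estimates on $[s,t]$ involve only the restrictions of the paths to $[s,t]$, so that equations with memory have to be reduced to a sequence of auxiliary equations.

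We answer this question affirmatively, for all $p \geq 1$ and for coefficients with memory. If $F$ is non-anticipative and locally Lipschitz in the controlled path norm over the single interval $[0,T]$, then~\eqref{eq: intro} has a unique maximal solution, with no further hypothesis (Theorem~\ref{thm: local}). Theorem~\ref{thm: global} gives a criterion for the solution to be global. It implies that \cite[Theorem~2.3]{KNP24}, including the a priori bound, remains true when the three conditions just mentioned are deleted (Corollary~\ref{cor: KNP}), and that quadratic growth may be replaced by growth of any order. The It\^o--Lyons map is locally Lipschitz (Theorem~\ref{thm: continuity}). Examples show that the underlying stability estimate has the optimal order, and that solutions may explode if either the boundedness or the memory condition of Theorem~\ref{thm: global} is dropped.

The difficulty is that the image of $Y$ under the Picard map has $y'+F(Y)$ as its Gubinelli derivative. For a contraction, $F$ must have a small Lipschitz constant on short intervals as a map into the paths of finite $p$-variation. Unlike H\"older norms, variation norms supply no small factor. We show that this smallness holds automatically on average. For $p \in (2,3)$, perturbations of $Y'$ on disjoint intervals add up in $\ell^p$, whereas the remainders they produce in $F(Y)$ add up in $\ell^{p/2}$, so a Lipschitz map can respond strongly on only a few intervals. These intervals depend on the pair of paths, and the outcome is a quantitative injectivity estimate. Existence then follows by the classical method of continuity. The mechanism is a nonlinear relative of Pitt's theorem on operators from $\ell^p$ to $\ell^q$~\cite{Pit36} and Ringrose's theorem on triangular compact operators~\cite{Rin62}, although neither is used.

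Other results in the literature concern continuous drivers and particular kinds of coefficients. Fr\'echet differentiable coefficients can be treated by rough equations in Banach spaces~\cite{Bai14}, and constant delays were studied by Neuenkirch, Nourdin and Tindel~\cite{NNT08}. Ananova and Cont~\cite{AC26} recently proved well-posedness for a class of coefficients with Volterra memory by a contraction argument. Existence of solutions is due to Aida~\cite{Aid24} for path-dependent terms of bounded variation and to Ananova~\cite{Ana23} for Dupire differentiable coefficients; Gao and Li~\cite{GL26} extended the latter result to all $p \in [2,3)$. These three papers do not assume Lipschitz continuity in the controlled path norm, and we make no claim about uniqueness under their hypotheses.

\medskip

\noindent\textbf{Organization of the paper:} Section~\ref{sec: main} contains the general results and their proofs. Section~\ref{sec: examples} treats coefficients which depend on the quadratic variation of the solution and gives the counterexamples. Auxiliary estimates are proved in Appendix~\ref{sec: appendix}.

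\section{Existence, uniqueness and continuity}\label{sec: main}

\subsection{Essentials on rough paths}

Fix $T>0$ and $p \in [1,\infty)$, and set
\[
N := \lfloor p \rfloor, \qquad q_j := \frac{p}{N-j} \quad \text{for } 0 \leq j < N,
\]
so that $1 \leq q_0 < \dots < q_{N-1} = p$. Spaces of tensors carry their Euclidean norms. For a function $A$ on $\Delta_T := \{(s,t) : 0 \leq s \leq t \leq T\}$ and an interval $I$, not necessarily closed, let
\[
\|A\|_{q,I} := \sup \Big( \sum_l |A_{u_{l-1},u_l}|^q \Big)^{1/q},
\]
where the supremum runs over the finite increasing sequences in $I$. For a path we apply this to its increments $A_{s,t} = A_t - A_s$. The interval is omitted from all norms when $I=[0,T]$.

A \emph{c\`adl\`ag $p$-rough path} $\bX$ consists of maps $X^j \colon \Delta_T \to (\R^d)^{\otimes j}$, $1 \leq j \leq N$, such that $\|X^j\|_{p/j} < \infty$, the paths $X^j_{0,\cdot}$ are c\`adl\`ag, and Chen's relation $X^j_{s,t} = \sum_{i=0}^j X^i_{s,u} \otimes X^{j-i}_{u,t}$ holds with $X^0 := 1$. We write
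\[
\|\bX\|_p := \sum_{j=1}^N \|X^j\|_{p/j}, \qquad \|\bX;\wt\bX\|_p := \sum_{j=1}^N \|X^j - \wt X^j\|_{p/j}, \qquad w(I) := \sum_{j=1}^N \|X^j\|_{p/j,I}^{p/j}.
\]
The function $w(s,t) := w([s,t])$ is superadditive. Fix $\Omega \geq 1$ with $w(0,T) \leq \Omega$. The constant $C$, and those implicit in $\lesssim$, depend only on $p$, $\Omega$ and the dimensions.

An $E$-valued \emph{jet} is a tuple $\xi = (\xi^0,\dots,\xi^{N-1})$ with $\xi^j \in \cL((\R^d)^{\otimes j};E)$, where $E$ is finite dimensional. Occasionally we allow a further component $\xi^N$. Let $|\xi| := \sum_j |\xi^j|$, let $\pi_j \xi$ be obtained by setting the components above level $j$ to zero, and define
\[
(\Gamma_{s,t}\xi)^j := \sum_{i \geq j} \Gamma^{j,i}_{s,t}\xi^i, \qquad \Gamma^{j,i}_{s,t}\xi^i := \xi^i(X^{i-j}_{s,t} \otimes \cdot\,).
\]
Then $\Gamma^{j,j}_{s,t}$ is the identity, and
\begin{equation}\label{eq: Gamma}
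\Gamma_{u,t}\Gamma_{s,u} = \Gamma_{s,t}, \qquad |\Gamma^{j,i}_{s,t}\xi^i| \leq w(s,t)^{(i-j)/p}|\xi^i|.
\end{equation}
The \emph{remainder} of a jet-valued path $\bY = (Y^j)_j$ is $R^{\bY}_{s,t} := \bY_t - \Gamma_{s,t}\bY_s$, with components $R^{\bY,j}$. It satisfies
\begin{equation}\label{eq: cocycle}
R^{\bY}_{s,t} = R^{\bY}_{u,t} + \Gamma_{u,t}R^{\bY}_{s,u}.
\end{equation}
For an interval $I$ with smallest element $s$ we set
\[
[\bY]_I := \sum_{j=1}^{N-1} |Y^j_s| + \sum_{j=0}^{N-1} \|R^{\bY,j}\|_{q_j,I}, \qquad \|\bY\|_I := |Y^0_s| + [\bY]_I.
\]
The c\`adl\`ag paths with $\|\bY\|<\infty$ form the Banach space $\cV_{\bX}(E)$ of \emph{controlled paths}, and we abbreviate $\cV := \cV_{\bX}(\R^k)$. By~\eqref{eq: Gamma},
\begin{equation}\label{eq: basic}
|\Gamma_{s,t}\xi - \xi| \lesssim w(s,t)^{1/p} \sum_{j \geq 1}|\xi^j| \qquad \text{and} \qquad \|Y^j\|_{p,I} \lesssim [\bY]_I.
\end{equation}
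For $p \in (2,3)$ we also write $\bY = (Y,Y')$. Then $[\bY]_I$ is the quantity $\|Y,Y'\|_{X,p,I}$ of~\cite{KNP24}.

We use the following sewing lemma, see \cite[Theorem~2.5]{FZ18}. Suppose that $\delta\Xi_{s,u,t} := \Xi_{s,t} - \Xi_{s,u} - \Xi_{u,t}$ is bounded by a finite sum $\sum_i w_i(s,u)^{\alpha_i} w_i'(u,t)^{\theta-\alpha_i}$, with $w_i,w_i'$ superadditive, $\theta>1$ and $0<\alpha_i<\theta$. Then the Riemann sums of $\Xi$ over $[s,t]$ converge under refinement, and the limit differs from $\Xi_{s,t}$ by at most a constant times $\sum_i w_i(s,t-)^{\alpha_i} w_i'(s,t)^{\theta-\alpha_i}$.

For $\bV \in \cV_{\bX}(\cL(\R^d;\R^k))$ we regard $V^j$ as a linear map on $(\R^d)^{\otimes(j+1)}$ and take $\Xi_{s,t} = \sum_j V^j_s X^{j+1}_{s,t}$, for which $\delta\Xi_{s,u,t} = -\sum_j R^{\bV,j}_{s,u}X^{j+1}_{u,t}$. The limit is the (forward) rough integral $\int_s^t \bV \dd\bX$. It involves only the values of $\bV$ on $[s,t)$, and its jump at $t$ is $\sum_j V^j_{t-}X^{j+1}_{t-,t}$. Set
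\[
\bar\cI\bV := \Big( \int_0^\cdot \bV \dd\bX, V^0, \dots, V^{N-1} \Big),
\]
and let $\cI\bV$ be this path without its last component. The remainder $Q$ of $\bar\cI\bV$ satisfies
\begin{equation}\label{eq: sewing}
Q^{j+1} = R^{\bV,j}, \qquad |Q^0_{s,t}| \lesssim \sum_j \|R^{\bV,j}\|_{q_j,[s,t)}\, w(s,t)^{(j+1)/p},
\end{equation}
and
\begin{equation}\label{eq: truncation}
R^{\cI\bV,j}_{s,t} = Q^j_{s,t} + \Gamma^{j,N}_{s,t}V^{N-1}_s.
\end{equation}
By H\"older's inequality it follows that
\begin{equation}\label{eq: integral}
\begin{split}
\|R^{\cI\bV,0}\|_{q_0,I} &\lesssim \sum_j \|R^{\bV,j}\|_{q_j,I}\, w(I)^{(j+1)/p} + w(I)^{N/p}\sup_I |V^{N-1}|,\\
\|R^{\cI\bV,j}\|_{q_j,I} &\leq \|R^{\bV,j-1}\|_{q_j,I} + w(I)^{(N-j)/p}\sup_I |V^{N-1}|, \qquad 1 \leq j<N.
\end{split}
\end{equation}
In particular, $\cI$ is a bounded linear operator into $\cV$.

We stop controlled paths by means of
\[
S_{t,j}\bY := \1_{[0,t)}\bY + \1_{[t,T]}\Gamma_{t,\cdot}\pi_j\bY_t, \qquad S_t := S_{t,N-1}.
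\]
Lemma~\ref{lem: gluing} gives $\|S_{t,j}\bY\| \lesssim \|\bY\|_{[0,t]}$. A map $\bF \colon \cV \to \cV_{\bX}(\cL(\R^d;\R^k))$ is \emph{non-anticipative} if
\[
F^j_t(\bY) = F^j_t(S_{t,j}\bY) \qquad \text{for all } t,\ j \text{ and } \bY,
\]
that is, if $F^j_t$ depends only on $\bY|_{[0,t)}$ and on $Y^0_t,\dots,Y^j_t$. For $p \in (2,3)$ this includes the functionals of~\cite{KNP24}, where $F_t$ is a function of $Y|_{[0,t]}$ alone. Given $\bfy \in \cV$, the precise form of~\eqref{eq: intro} is
\begin{equation}\label{eq: RFDE}
\bY = \bfy + \cI\bF(\bY).
\end{equation}
A \emph{solution on $[0,t]$} is a controlled path on $[0,t]$ such that $S_t\bY$ satisfies~\eqref{eq: RFDE} on $[0,t]$. A solution on $[0,\tau)$ is a path which is a solution on $[0,t]$ for all $t<\tau$.

\subsection{Existence and uniqueness}

\begin{assumption}\label{ass: Lipschitz}
The map $\bF$ is non-anticipative, and every point of $\cV$ has an open neighbourhood $O$ such that, for some $L \geq 0$,
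\begin{equation}\label{eq: Lipschitz}
[\bF(\bA) - \bF(\bB)] \leq L \|\bA - \bB\|, \qquad \bA,\bB \in O.
\end{equation}
\end{assumption}

\begin{remark}
For $p \in (2,3)$, \eqref{eq: Lipschitz} is the last inequality of \cite[Assumption~2.1]{KNP24}, required only for $[s,t]=[0,T]$. One cannot allow $F_t$ to depend freely on $Y'_t$. Indeed, if $\bF(\bY) = (Y'_0,0)$ and $\bfy = 0$, then $(cX^1_{0,\cdot},c)$ is a solution for every $c$.
\end{remark}

\begin{theorem}\label{thm: local}
Let $p \geq 1$, let $\bX$ be a c\`adl\`ag $p$-rough path and $\bfy \in \cV$, and let $\bF$ satisfy Assumption~\ref{ass: Lipschitz}. Then~\eqref{eq: RFDE} has a solution $\bY$ of which every other solution is a restriction. Either $\bY$ is defined on $[0,T]$, or it is defined on $[0,\tau)$ for some $\tau \in (0,T]$ and $[\bY]_{[0,t]} \to \infty$ as $t \uparrow \tau$. If~\eqref{eq: Lipschitz} holds with $O = \cV$, then the first case occurs.
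\end{theorem}

The proof rests on the following stability estimate.

\begin{proposition}\label{prop: stability}
Let $\bF$ be non-anticipative and satisfy~\eqref{eq: Lipschitz} on an open convex set $O$. For $\bY,\wt\bY \in O$ set $\bZ := \bY - \wt\bY$ and $\bG := \bF(\bY) - \bF(\wt\bY)$. Then
\begin{equation}\label{eq: stability}
\|\bZ\| \leq C \exp(CL^p) \big( \|\bZ - \cI\bG\| + |\bG_0| \big).
\end{equation}
\end{proposition}

We need a finite dimensional lemma. Its proof averages over signs, a device familiar from Littlewood's inequality for bilinear forms~\cite{Lit30}.

\begin{lemma}\label{lem: triangular}
Let $\beta \in (0,\infty)^m$ with $\beta_l \geq 2\beta_{l-1}$, and let $\phi \colon \R^m \to \R^m$ be such that $\phi_l(x)$ depends only on $x_1,\dots,x_l$. If $|\phi(x) - \phi(x')|_{\ell^1} \leq \Lambda |x-x'|_{\ell^\infty}$ on a neighbourhood of the segment from $0$ to $\beta$, then
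\[
\sum_{l=1}^m \frac{|\phi_l(\beta) - \phi_l(0)|}{\beta_l} \leq 2\Lambda.
\]
\end{lemma}

\begin{proof}
Mollification preserves both hypotheses near the segment, so we may assume that $\phi$ is smooth there. The matrix $a := \int_0^1 \mathrm{D}\phi(\theta\beta) \dd\theta$ is lower triangular, and it satisfies $a\beta = \phi(\beta) - \phi(0)$ and $|ax|_{\ell^1} \leq \Lambda|x|_{\ell^\infty}$. If $\sigma$ is uniformly distributed on $\{-1,1\}^m$, then $a_{l\nu} = \mathbb{E}[\sigma_\nu (a\sigma)_l]$. Hence
\[
\sum_l \max_\nu |a_{l\nu}| \leq \mathbb{E}|a\sigma|_{\ell^1} \leq \Lambda.
\]
Since $\sum_{\nu \leq l}\beta_\nu \leq 2\beta_l$, we have $|(a\beta)_l| \leq 2\beta_l \max_\nu|a_{l\nu}|$, and the claim follows.
\end{proof}

For an integer $n \geq 1$ and $h := n^{-1/p}$ we introduce the rescaled norms
\begin{equation}\label{eq: scaled}
|\xi|_n := \sum_j h^j|\xi^j|, \qquad \tn{\bZ}_{n,I} := \sum_{j<N} h^j \Big( \sup_I |Z^j| + \|R^{\bZ,j}\|_{q_j,I} \Big).
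\end{equation}
Since $N \leq p$, \eqref{eq: Gamma} gives $|\Gamma_{s,t}\xi|_n \lesssim (1+nw(s,t))|\xi|_n$, also for jets with a component $\xi^N$.

\begin{proof}[Proof of Proposition~\ref{prop: stability}]
Let $\bfz := \bZ - \cI\bG$, $\bU := \bar\cI\bG$ and $\rho > \|\bfz\| + |\bG_0|$. The integer $n$ is chosen in Step~3, and no constant depends on it. Put
\[
r_j(I) := h^{j+1}\|R^{\bG,j}\|_{q_j,I}, \qquad r(I) := \sum_{j<N} r_j(I).
\]
By~\eqref{eq: sewing} there is $c_1 \geq 1$ such that, for $s<t$ and $0 \leq j \leq N$,
\begin{equation}\label{eq: one step}
|\pi_j\bU_t|_n \leq c_1(1+nw(s,t))\big( |\bU_s|_n + r([s,t)) \big) + \sum_{i<j} r_i([s,t]).
\end{equation}

\emph{Step~1: A partition adapted to the two paths.} Set $t_0 := 0$ and $b_0 := \rho$. As long as $t_{l-1}<T$, define
\[
t_l := \sup\big\{ t \in [t_{l-1},T] : nw(t_{l-1},t) \leq 2\Omega \text{ and } r([t_{l-1},t]) \leq b_{l-1} \big\},
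\]
and, with $w_l := w(t_{l-1},t_l)$ and $r_{l,j} := r_j([t_{l-1},t_l])$,
\[
b_{l,0} := 2c_1(1+nw_l)b_{l-1}, \qquad b_{l,j+1} := b_{l,j} + r_{l,j}, \qquad b_l := b_{l,N}.
\]
By Lemma~\ref{lem: right-continuity} we have $t_l>t_{l-1}$, and
\begin{equation}\label{eq: stopping}
nw_l \geq 2\Omega \quad \text{or} \quad \sum_j r_{l,j} \geq b_{l-1}, \qquad \text{whenever } t_l<T.
\end{equation}
Let $I_l := [t_l,t_{l+1})$ if $t_l<T$, and $I_l := \{T\}$ if $t_l=T$. Then $nw(I_l) \leq 2\Omega$ and $r(I_l) \leq b_l$.

We have $|\bU_0|_n \leq b_0$. Induction with~\eqref{eq: one step} gives $|\pi_j\bU_{t_l}|_n \leq b_{l,j}$ for $l \geq 1$, and then $\sup_{I_l}|\bU|_n \lesssim b_l$ for $l \geq 0$. Inserting this in~\eqref{eq: integral}, and using $\|\cdot\|_{q_j} \leq \|\cdot\|_{q_{j-1}}$ and $w(I_l)^{1/p} \lesssim h$, we obtain $\tn{\cI\bG}_{n,I_l} \lesssim b_l$. As $\bZ = \bfz + \cI\bG$ and $\|\bfz\| \leq b_0$, we conclude that
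\begin{equation}\label{eq: blocks}
\tn{\bZ}_{n,I_l} \lesssim b_l \quad (l \geq 0), \qquad |\pi_j\bZ_{t_l}|_n \lesssim b_{l,j} \quad (l \geq 1,\ j<N).
\end{equation}

\emph{Step~2: The response of $\bF$ is small on average.} Let $1 \leq m \leq n$ be such that $t_m$ is defined. We claim that, for some constant $c_2$,
\begin{equation}\label{eq: average}
\sum_{l=1}^m g_l \leq c_2 L h n, \qquad \text{where } g_l := \sum_{j<N} \frac{r_{l,j}}{b_{l,j}}.
\end{equation}
Fix $j<N$. Let $\bA_0 := 0$ and, for $1 \leq l \leq m$,
\[
\bA_l := \1_{I_l}\Gamma_{t_l,\cdot}\pi_j\bZ_{t_l}, \qquad \bZ^{(l)} := \1_{I_{l-1}}\bZ - \bA_{l-1} + \bA_l, \qquad \beta_l := b_{l,j}.
\]
Further, set $\bZ^{(m+1)} := \1_{[t_m,T]}\bZ - \bA_m$ and $\beta_{m+1} := 2\beta_m + \|\bZ^{(m+1)}\|$. The paths $\bZ^{(l)}$ belong to $\cV$ by Lemma~\ref{lem: gluing}, their sum is $\bZ$, and $\beta_l \geq 2\beta_{l-1}$.

For $l \leq m$, the path $\bZ^{(l)}$ vanishes outside $I_{l-1} \cup I_l$, and by~\eqref{eq: blocks} its rescaled norm on each of these two intervals is at most $C\beta_l$. The intervals $I_0,\dots,I_m$ and the rest of $[0,T]$ are at most $3n$ in number. Therefore, by Lemma~\ref{lem: gluing}, the linear map
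\[
\bZ(x) := \sum_{l=1}^{m+1} \frac{x_l}{\beta_l}\bZ^{(l)} \qquad \text{satisfies} \qquad \|\bZ(x)\| \lesssim h^{-N}|x|_{\ell^\infty}, \quad \bZ(\beta) = \bZ.
\]
Let $D(x)$ be the level $j$ remainder of $\bF(\wt\bY + \bZ(x)) - \bF(\wt\bY)$, and define
\[
\phi_l(x) := h^{j+1}\|D(x)\|_{q_j,[t_{l-1},t_l]} \quad \text{for } l \leq m, \qquad \phi_{m+1} := 0.
\]
Then $\phi_l(0)=0$ and $\phi_l(\beta) = r_{l,j}$. The function $\phi_l$ involves only the values of $\bF$ before time $t_l$ and the value $F^j_{t_l}$. For $\nu>l$, the path $\bZ^{(\nu)}$ vanishes on $[0,t_l)$ and $\pi_j\bZ^{(\nu)}_{t_l} = 0$. Since $\bF$ is non-anticipative, $\phi_l$ thus depends only on $x_1,\dots,x_l$.

For $x,x'$ near the segment from $0$ to $\beta$, H\"older's inequality, superadditivity and~\eqref{eq: Lipschitz} give
\begin{align*}
|\phi(x) - \phi(x')|_{\ell^1} &\leq h^{j+1}n^{1-1/q_j}\|D(x) - D(x')\|_{q_j} \\
&\leq h^{N+1}nL\|\bZ(x-x')\| \lesssim Lhn|x-x'|_{\ell^\infty},
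\end{align*}
where we used $n^{-1/q_j} = h^{N-j}$. Lemma~\ref{lem: triangular} yields $\sum_{l \leq m} r_{l,j}/b_{l,j} \lesssim Lhn$, and summing over $j$ proves~\eqref{eq: average}.

\emph{Step~3: Counting the intervals.} By definition,
\[
\frac{b_l}{b_{l,0}} = \prod_{j<N}\Big( 1 + \frac{r_{l,j}}{b_{l,j}} \Big) \leq \exp(g_l).
\]
If $t_l<T$ and $nw_l<2\Omega$, then $b_l \geq b_{l,0} + b_{l-1}$ by~\eqref{eq: stopping}, and so
\[
g_l \geq c_3 := \log\Big( 1 + \frac{1}{2c_1(1+2\Omega)} \Big).
\]
Let $n$ be the least positive integer with $c_2Lh \leq c_3/4$, so that $n \lesssim 1+L^p$. By superadditivity, at most $n/2$ indices satisfy $nw_l \geq 2\Omega$. If $t_n$ were defined and less than $T$, then~\eqref{eq: average} would give $c_3n/2 \leq c_3n/4$. Hence $t_m=T$ for some $m \leq n$, and
\[
b_m \leq \rho\prod_{l=1}^m 2c_1(1+nw_l)\exp(g_l) \leq \rho\,(2c_1)^n \exp(n\Omega + c_3n/4).
\]
By~\eqref{eq: blocks} and Lemma~\ref{lem: gluing}, $\|\bZ\| \lesssim h^{-N}b_m \leq nb_m$. Letting $\rho \downarrow \|\bfz\| + |\bG_0|$ gives~\eqref{eq: stability}.
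\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: local}]
\emph{Step~1: Extension to an endpoint.} Let $\bY$ be a solution on $[0,s)$ with $[\bY]_{[0,s)}<\infty$, where nothing is assumed if $s=0$. By~\eqref{eq: basic} and Lemma~\ref{lem: gluing}, any choice of $\bY_s$ gives a controlled path on $[0,s]$. At time $s$ the equation reads
\[
Y^0_s = y^0_s + \int_0^s \bF(\bY)\dd\bX, \qquad Y^{j+1}_s = y^{j+1}_s + F^j_s(\bY), \quad j \leq N-2.
\]
As $\bF$ is non-anticipative, this determines $Y^0_s,Y^1_s,\dots$ successively. So $\bY$ has exactly one extension to a solution on $[0,s]$.

\emph{Step~2: Extension beyond an endpoint.} Let $\bY$ be a solution on $[0,s]$ with $s<T$, and let $\bW := S_s\bY$. Consider the closed subspace $\cV_s$ of paths vanishing on $[0,s]$ and the maps
\[
M(\bZ) := \cI\big( \bF(\bW+\bZ) - \bF(\bW) \big), \qquad \Phi_\lambda := \mathrm{id} - \lambda M, \quad \lambda \in [0,1],
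\]
from $\cV_s$ to itself. Note that $\bF_0(\bW+\bZ)$ does not depend on $\bZ \in \cV_s$. By Assumption~\ref{ass: Lipschitz}, and by Proposition~\ref{prop: stability} for $\lambda\bF$, there are a ball $B \subset \cV_s$ about $0$ and $\Lambda \geq 1$ such that $M$ is $\Lambda$-Lipschitz on $B$ and every $\Phi_\lambda|_B$ is injective with $\Lambda$-Lipschitz inverse.

Suppose that $\Phi_\lambda(B)$ contains the closed ball in $\cV_s$ of radius $\epsilon$ about $0$. Let $0 \leq \mu \leq 1/(2\Lambda^2)$, and let $\bfz \in \cV_s$ with $\|\bfz\| \leq \epsilon/2$. Then $\bA \mapsto \bfz + \mu M(\Phi_\lambda^{-1}\bA)$ is a contraction of that closed ball, and its fixed point satisfies $\Phi_{\lambda+\mu}(\Phi_\lambda^{-1}\bA) = \bfz$. Starting from $\lambda=0$, we find after finitely many steps that $\Phi_1(B)$ is a neighbourhood of $0$ in $\cV_s$.

Now take $\bfz := \bfy + \cI\bF(\bW) - \bW \in \cV_s$. By Lemma~\ref{lem: right-continuity}, $\|S_t\bfz\| \lesssim \|\bfz\|_{[0,t]} \to 0$ as $t \downarrow s$. Thus $\Phi_1(\bZ) = S_t\bfz$ for some $t>s$ and $\bZ \in B$, and $\bW+\bZ$ is a solution on $[0,t]$.

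\emph{Step~3: Uniqueness.} Suppose that two solutions $\bY,\wt\bY$ on the same interval differ, and let $s$ be the infimum of the times at which they do. By Step~1 they agree on $[0,s]$. Let $O$ be an open ball about $S_s\bY$ on which~\eqref{eq: Lipschitz} holds. By Lemma~\ref{lem: right-continuity}, $S_t\bY$ and $S_t\wt\bY$ lie in $O$ for $t>s$ close to $s$. We apply Proposition~\ref{prop: stability} with time horizon $t$ to the functional $\bA \mapsto \bF(S_t\bA)|_{[0,t]}$ on the set $S_t^{-1}O$. It gives $\bY = \wt\bY$ on $[0,t]$, a contradiction.

\emph{Step~4: The maximal solution.} By Step~3, all solutions are restrictions of a single one. Its domain is not $[0,s]$ with $s<T$, by Step~2. If the domain is $[0,\tau)$, then $[\bY]_{[0,\tau)} = \infty$ by Step~1. Finally, if $O=\cV$, then Proposition~\ref{prop: stability} with horizon $t$ and $\wt\bY=0$ bounds $\|\bY\|_{[0,t]}$ uniformly in $t$.
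\end{proof}

\subsection{Global solutions}

The following conditions rule out explosion.

\begin{assumption}\label{ass: growth}
For every $K \geq 0$ there is a constant $C_K$ such that, for all $0 \leq s<t \leq T$ and all $\bY \in \cV$ with $[\bY]_{[s,t]} \leq K$, we have
\begin{enumerate}
\item[(i)] the growth condition $\|\bF(\bY)\|_{[s,t]} \leq C_K$, and
\item[(ii)] the memory condition
\[
[\bF(\bY) - \bF(\wt\bY)]_{[s,t]} \leq C_K \sup_{[0,s]}|Y^0 - \wt Y^0|
\]
for every $\wt\bY \in \cV$ which coincides with $\bY$ on $[s,t]$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm: global}
Let $p \geq 1$. Under Assumptions~\ref{ass: Lipschitz} and~\ref{ass: growth}, the RFDE~\eqref{eq: RFDE} has a unique solution on $[0,T]$. Moreover, $[\bY]$ is bounded by a constant which depends only on $p$, $d$, $k$, $\Omega$, the family $(C_K)_K$ and an upper bound for $[\bfy]$.
\end{theorem}

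Applying condition~(i) to $S_{t,j}\bY$ on $[t,T]$, we see that
\begin{equation}\label{eq: pointwise}
|F^j_t(\bY)| \leq C_K \qquad \text{if } t<T \text{ and } |Y^1_t| + \dots + |Y^j_t| \leq K.
\end{equation}
The next lemma derives a substitute for the $p$-variation growth condition of~\cite{KNP24}. Its point is that $K_1$ does not depend on $K$. Throughout this subsection, constants may depend on $(C_K)_K$, but not otherwise on $\bF$.

\begin{lemma}\label{lem: growth}
Let $\bF$ be non-anticipative and satisfy Assumption~\ref{ass: growth}, and let $0 \leq j \leq N-2$. For every $K_0$ there is $K_1$ such that, for every $K$, there is $\delta>0$ with the following property. If $I=[a,b]$ with $a<b<T$, and $\bY \in \cV$ satisfies
\[
\sup_I \sum_{i=1}^j |Y^i| + \sum_{i=0}^j \|R^{\bY,i}\|_{q_i,I} \leq K_0, \qquad [\bY]_I \leq K, \qquad w(I) + \sup_I|Y^0 - Y^0_a| \leq \delta,
\]
then $\|R^{\bF(\bY),j}\|_{q_{j+1},I} \leq K_1$.
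\end{lemma}

\begin{proof}
We write $o(1)$ for terms which tend to zero as $\delta \to 0$, uniformly once $K_0$ and $K$ are fixed.

\emph{Step~1: Reduction to finitely many times.} Fix a partition of $I$. The values of $R^{\bF(\bY),j}$ along it have $\ell^{q_j}$-norm at most $C_K$, so all but the $n$ largest are bounded by $C_Kn^{-1/q_j}$. As $q_{j+1}>q_j$, we can choose $n$, depending only on $K$, such that these smaller values have $\ell^{q_{j+1}}$-norm at most $1$. Let $a=u_0<\dots<u_m=b$, with $m \leq 2n+1$, consist of $a$, $b$ and the endpoints of the remaining intervals. It suffices to bound the $\ell^{q_j}$-norm of $(R^{\bF(\bY),j}_{u_{l-1},u_l})_l$. By~\eqref{eq: basic}, this sequence equals $(d_l(\bY))_l + o(1)$, where
\[
d_l(\bA) := F^j_{u_l}(\bA) - F^j_{u_{l-1}}(\bA).
\]

\emph{Step~2: A comparison path.} Let $\bW$ be equal to $\bY$ on $[0,a)$, to $\Gamma_{u_l,\cdot}\pi_j\bY_{u_l}$ on $[u_l,u_{l+1})$, and to $\Gamma_{b,\cdot}\pi_j\bY_b$ on $[b,T]$. On $I$, its components above level $j$ vanish, and $R^{\bW}_{s,t}=0$ if $s$ and $t$ lie in the same piece. If $s,t \in I$ lie in the pieces starting at $u_l<u_{l'}$, then $R^{\bW,i}_{s,t} = R^{\bY,i}_{u_l,u_{l'}} + o(1)$ for $i \leq j$, by~\eqref{eq: basic}. A partition contains at most $m$ such pairs. Hence $[\bW]_I \leq K_0+1$ for small $\delta$, and condition~(i) gives
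\begin{equation}\label{eq: comparison}
|(d_l(\bW))_l|_{\ell^{q_j}} \leq C_{K_0+1} + o(1).
\end{equation}

\emph{Step~3: Mixing the two paths.} For $\Sigma \subset \{1,\dots,m\}$, let $\bY^\Sigma$ be equal to $\bW$ on $\bigcup_{l \in \Sigma}[u_{l-1},u_l)$ and to $\bY$ elsewhere. Fix $l$, and let $\bA := \bW$ if $l \in \Sigma$ and $\bA := \bY$ otherwise. Since $\pi_j\bW_{u_l} = \pi_j\bY_{u_l}$, the paths $S_{u_l,j}\bY^\Sigma$ and $S_{u_l,j}\bA$ coincide on the closed interval $[u_{l-1},u_l]$. Their seminorm there is at most $CK$ by Lemma~\ref{lem: gluing}, and their zeroth components differ by $o(1)$ uniformly on $[0,u_{l-1}]$. As $d_l = d_l \circ S_{u_l,j}$, condition~(ii) shows that $d_l(\bY^\Sigma) = d_l(\bA) + o(1)$. Therefore,
\[
\Big| \sum_{l \in \Sigma}\big( d_l(\bW) - d_l(\bY) \big) \Big| \leq \Big| \sum_{l=1}^m d_l(\bY^\Sigma) \Big| + \Big| \sum_{l=1}^m d_l(\bY) \Big| + o(1) \leq 4C_{K_0} + o(1),
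\]
because the last two sums telescope and~\eqref{eq: pointwise} applies. Choosing $\Sigma$ according to the sign of one coordinate at a time, we obtain $\sum_l |d_l(\bW) - d_l(\bY)| \lesssim C_{K_0} + o(1)$. Together with~\eqref{eq: comparison}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: global}]
Let $\bY$ be the maximal solution and $\tau$ the right endpoint of its domain, and fix $T'<\tau$. All bounds below depend only on the data listed in the theorem.

\emph{Step~1: Pointwise bounds.} Since $Y^{j+1} = y^{j+1} + F^j(\bY)$, induction on $j$ with~\eqref{eq: pointwise} bounds $Y^1,\dots,Y^{N-1}$ and $\bF(\bY)$ on $[0,T']$. Consequently, the jumps of $Y^0$ are bounded as well.

\emph{Step~2: Short intervals.} Call $I=[a,b] \subset [0,T']$ \emph{$\delta$-short} if $w(I) + \|y^0\|_{p,I}^p \leq \delta$. Suppose that $I$ is $\delta$-short and $[\bY]_I \leq K$. By condition~(i), \eqref{eq: sewing} and~\eqref{eq: integral}, as $\delta \to 0$ with $K$ fixed,
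\begin{gather*}
\sup_I|Y^0 - Y^0_a| = o(1), \qquad \|R^{\bY,0}\|_{q_0,I} \leq [\bfy] + o(1),\\
\|R^{\bY,j+1}\|_{q_{j+1},I} \leq [\bfy] + \|R^{\bF(\bY),j}\|_{q_{j+1},I} + o(1).
\end{gather*}
Using Step~1, we apply Lemma~\ref{lem: growth} for $j=0,\dots,N-2$ in turn. This gives a constant $K'$, at least as large as $\sup_{[0,T']}\sum_{j \geq 1}|Y^j|$, such that for every $K$ there is $\delta>0$ with
\begin{equation}\label{eq: bootstrap}
[\bY]_I \leq K \quad \Longrightarrow \quad [\bY]_I \leq K' \qquad \text{for all $\delta$-short } I.
\end{equation}
By Step~1 and Lemma~\ref{lem: gluing}, there is $K'' \geq K'$ such that $[\bY]_{[a,t)} \leq K'$ implies $[\bY]_{[a,t]} \leq K''$. Fix $K := K''+1$ and the corresponding $\delta$.

For a $\delta$-short interval $[a,b]$, let $t$ be the supremum of all $u \in [a,b]$ with $[\bY]_{[a,u]} \leq K'$. Then $[\bY]_{[a,t]} \leq K''$. If $t<b$, Lemma~\ref{lem: right-continuity} gives $u \in (t,b]$ with $[\bY]_{[a,u]} \leq K$, and~\eqref{eq: bootstrap} contradicts the choice of $t$. Thus $[\bY]_I \leq K''$ on every $\delta$-short interval.

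\emph{Step~3: Global bound.} Let $v_t := w(0,t) + \|y^0\|_{p,[0,t]}^p$. The sets $\{l\delta \leq v<(l+1)\delta\}$ split $[0,T']$ into at most $1+v_T/\delta$ intervals, all of whose compact subintervals are $\delta$-short. Steps~1 and~2 therefore bound $\sup_{[0,T']}|Y^0 - Y^0_0|$, and Lemma~\ref{lem: gluing} bounds $[\bY]_{[0,T']}$, uniformly in $T'$. By Theorem~\ref{thm: local}, the solution is defined on $[0,T]$, and we have bounded $[\bY]_{[0,T)}$.

It remains to include the time $T$. The jump of $Y^0$ at $T$ is bounded by Step~1. Once $Y^1_T,\dots,Y^j_T$ are bounded, so is $[S_{T,j}\bY]$, and condition~(i) on $[0,T]$ bounds $F^j_T(\bY)$ and hence $Y^{j+1}_T$. Induction on $j$ and Lemma~\ref{lem: gluing} complete the proof.
\end{proof}

We can now answer the question in \cite[Remark~2.2]{KNP24}.

\begin{corollary}\label{cor: KNP}
Let $p \in (2,3)$, and let $\bF=(F,F')$ be non-anticipative. Suppose that there are constants $C_F$ and $L_K$, $K>0$, such that $\sup_t|F_t(\bY)| \leq C_F$ and, for all $s<t$,
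\begin{align}
[\bF(\bY)]_{[s,t]} &\leq C_F(1+[\bY]_{[s,t]})^2(1+\|X^1\|_{p,[s,t]})^2, \label{eq: KNP growth}\\
[\bF(\bY) - \bF(\wt\bY)]_{[s,t]} &\leq L_K\|\bY - \wt\bY\|_{[s,t]} \qquad \text{if } [\bY]_{[s,t]}, [\wt\bY]_{[s,t]} \leq K. \label{eq: KNP Lipschitz}
\end{align}
Then~\eqref{eq: RFDE} has a unique solution on $[0,T]$, and $[\bY] \leq K_p([\bfy],C_F,\|\bX\|_p)$ for a componentwise non-decreasing function $K_p$ which depends only on $p$, $d$ and $k$.
\end{corollary}

\begin{proof}
Assumption~\ref{ass: Lipschitz} follows from~\eqref{eq: KNP Lipschitz} on $[0,T]$. Assumption~\ref{ass: growth}~(i) holds with $C_K = C_F + C_F(1+K)^2(1+\|\bX\|_p)^2$, and the left-hand side in~(ii) vanishes by~\eqref{eq: KNP Lipschitz}. Define $K_p(r_1,r_2,r_3)$ as the supremum of $[\bY]$ over all admissible data with $[\bfy] \leq r_1$, $C_F \leq r_2$ and $\|\bX\|_p \leq r_3$. It is finite by Theorem~\ref{thm: global}.
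\end{proof}

\subsection{Continuity of the It\^o--Lyons map}

Let $\wt\bX$ be a second c\`adl\`ag $p$-rough path. We mark the associated objects by a tilde and assume that also $\wt w(0,T) \leq \Omega$. For $\bY$ controlled by $\bX$ and $\wt\bY$ controlled by $\wt\bX$, set
\[
[\bY;\wt\bY] := \sum_{j \geq 1}|Y^j_0 - \wt Y^j_0| + \sum_{j \geq 0} \|R^{\bY,j} - R^{\wt\bY,j}\|_{q_j}, \qquad \|\bY;\wt\bY\| := |Y^0_0 - \wt Y^0_0| + [\bY;\wt\bY].
\]

\begin{theorem}\label{thm: continuity}
Let $p \geq 1$. Let $\bY$ and $\wt\bY$ solve~\eqref{eq: RFDE} on $[0,T]$ with data $(\bfy,\bF,\bX)$ and $(\wt\bfy,\wt\bF,\wt\bX)$, where $\bF,\wt\bF$ are non-anticipative and $[\bY],[\wt\bY] \leq K$. Suppose that $\bF$ satisfies~\eqref{eq: Lipschitz} on $O := \{\bA \in \cV : [\bA]<K+1\}$ and that, for some $\eta \geq 0$,
\begin{equation}\label{eq: closeness}
[\bF(\bA);\wt\bF(\wt\bY)] \leq L\|\bA;\wt\bY\| + \eta, \qquad \bA \in O.
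\end{equation}
Then $\|\bY;\wt\bY\| \leq C(K + \exp(CL^p))\,\epsilon$, where
\[
\epsilon := \|\bfy;\wt\bfy\| + |F^0_0(\bfy) - \wt F^0_0(\wt\bfy)| + \eta + \|\wt\bF(\wt\bY)\|\,\|\bX;\wt\bX\|_p.
\]
\end{theorem}

\begin{remark}
If $\wt\bX=\bX$ and $\wt\bF=\bF$, then~\eqref{eq: closeness} holds with $\eta=0$. Under \cite[Assumption~2.4]{KNP24} it holds with $\eta = L\|X^1-\wt X^1\|_p + C_{F-\wt F}(2+K)^2(1+\|X^1\|_p)^2$. Thus the $p$-variation and jump conditions are not needed in \cite[Theorem~2.5]{KNP24} either.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm: continuity}]
\emph{Step~1: Reduction to one driver.} Let $\wt\bV := \wt\bF(\wt\bY)$, take $\bU \in \cV$ from Lemma~\ref{lem: two drivers}~(ii), and set $\bW := \bfy+\bU$. Then $W^0_0 = y^0_0$ and $\|\bW;\wt\bY\| \leq c\epsilon$ with $c \lesssim 1$. If $c\epsilon \geq 1$, then $\|\bY;\wt\bY\| \leq \epsilon+2K \leq (1+2cK)\epsilon$, and we are done. Otherwise $\bW \in O$, and it remains to estimate $\bZ := \bY-\bW$.

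\emph{Step~2: Stability.} Let $\bG := \bF(\bY)-\bF(\bW)$ and $\bfz := \bZ-\cI\bG = \cI\bF(\bW)-\bU$. Since $F^0_0(\bW) = F^0_0(\bfy)$, \eqref{eq: closeness} gives $\|\bF(\bW);\wt\bV\| \lesssim (1+L)\epsilon$. Lemma~\ref{lem: two drivers} then yields
\[
\|\bfz\| \leq \|\cI\bF(\bW);\wt\cI\wt\bV\| + \|\bU;\wt\cI\wt\bV\| \lesssim (1+L)\epsilon.
\]
Next, $Z^0_0=0$ and $G^0_0=0$. For $j \geq 1$ we have $Z^j_0 = z^j_0 + G^{j-1}_0$, and applying~\eqref{eq: Lipschitz} to $S_{0,j}\bY, S_{0,j}\bW \in O$ gives $|G^j_0| \leq L|\pi_j\bZ_0|$. By induction, $|\bG_0| \lesssim (1+L)^N\|\bfz\|$. Proposition~\ref{prop: stability} now shows that $\|\bZ\| \leq C\exp(CL^p)\epsilon$.
\end{proof}

\section{Examples and counterexamples}\label{sec: examples}

\subsection{RDEs depending on the quadratic variation}

Let $p \in (2,3)$ and consider
\begin{equation}\label{eq: example}
Y_t = y_t + \int_0^t f(Y_s,A_s(\bY))\dd\bX_s, \qquad A_t(\bY) := \int_0^t \kappa(t-s)\psi_s(\bY)\dd s,
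\end{equation}
where $f \in C^3_b(\R^{k+m};\cL(\R^d;\R^k))$ and $\kappa \colon [0,T] \to \R$ has bounded variation. We assume that $\psi_s(\bY) \in \R^m$ is measurable in $s$ and depends only on $\bY|_{[0,s]}$. We also assume that, uniformly in $s$, it is Lipschitz on bounded sets for the supremum norm of $(Y,Y')$ and bounded in terms of $\sup_{[0,s]}|Y'|$.

\begin{corollary}
In this setting, \eqref{eq: example} has a unique solution on $[0,T]$.
\end{corollary}

\begin{proof}
Convolution with $\kappa$ is a bounded linear map from bounded functions to continuous paths of bounded variation. Hence $\bY \mapsto (A(\bY),0)$ is locally Lipschitz between spaces of controlled paths. So is composition with $f$, by \cite[Lemma~3.2]{KNP24}, and Theorem~\ref{thm: local} applies. Along the maximal solution, $Y' = y'+f(Y,A)$ is bounded, so $A(\bY)$ extends to a continuous path $\alpha$ of bounded variation on $[0,T]$. Thus $\bY$ also solves the equation with coefficient $f(Y,\alpha)$. By the same lemma, that coefficient satisfies the hypotheses of Corollary~\ref{cor: KNP}, so $\bY$ does not explode.
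\end{proof}

For instance, let $d=k=1$, let $X$ be a Brownian sample path, and take $\psi_s(\bY) = |Y'_s|^2$. Then $A$ is a weighted quadratic variation of $Y$, as used in path-dependent volatility models~\cite{GuL23}. This functional is not even continuous in $p$-variation. Indeed, the differences between $X$ and its piecewise linear interpolations tend to zero in $p$-variation, but all of them have Gubinelli derivative~$1$.

\subsection{Optimality of the stability estimate}

\begin{proposition}
For every $p \geq 1$ and $\Omega \geq 2N$, the factor $\exp(CL^p)$ in~\eqref{eq: stability} cannot be replaced by $\exp(o(L^p))$ as $L \to \infty$.
\end{proposition}

\begin{proof}
Let $P(x) := \sum_{j=0}^N x^j/j!$, fix $x>0$ with $|P(x)P(-x)| \geq 2$, and set $n := \lfloor (L/x)^p \rfloor$. Let $X$ be a real step function with $2n$ jumps, alternately equal to $x/L$ and $-x/L$, and put $X^j_{s,t} := (X_t-X_s)^j/j!$. Then $w(0,T) \leq 2N$.

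Take $\bF(\bY) := L\bY$ and $\bfy := (1,0,\dots,0)$. The solution satisfies $Y^j = L^jY^0$, and each jump multiplies $Y^0$ by $P(x)$ or $P(-x)$, so $|Y^0_T| \geq 2^n$. For $\wt\bY=0$ and $L \geq 1$, the last factor in~\eqref{eq: stability} is at most $1+NL^N$, which proves the claim.
\end{proof}

\subsection{Explosion}

Let $p \in (2,3)$, $d=k=1$ and $\bfy=0$. Let $X$ be continuous, with finite $p$-variation and with infinite $\frac p2$-variation on every non-degenerate interval, for example a Brownian sample path. Lift it by $X^2_{s,t} := \frac12(X_t-X_s)^2$.

For such $X$, the path $Y|_{[0,t)}$ determines $Y'|_{[0,t)}$, as for the truly rough paths of \cite[Chapter~6]{FH20}. Indeed, if $Y=0$ on $[0,t)$ and $Y'_s \neq 0$ for some $s<t$, then the increments of $X$ just after $s$ are bounded by a multiple of $|R^{\bY,0}|$, which is impossible. In both examples below, $F_t$ is therefore a function of $Y|_{[0,t]}$ alone.

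The first example shows that the memory condition cannot be stated with $Y'$ in place of $Y$. The second shows that the boundedness of $F$ cannot be deleted from Corollary~\ref{cor: KNP}.

\begin{proposition}
For each of the following sets of conditions there is a map $\bF=(F,0)$ which satisfies them and Assumption~\ref{ass: Lipschitz}, and for which~\eqref{eq: RFDE} has no solution on $[0,T]$.
\begin{enumerate}
\item[(i)] We have $|F| \leq 1$, the estimate~\eqref{eq: KNP growth} holds, and, if $[\bY]_{[s,t]},[\wt\bY]_{[s,t]} \leq K$, then
\[
[\bF(\bY)-\bF(\wt\bY)]_{[s,t]} \lesssim (1+K)[\bY-\wt\bY]_{[s,t]} + \sup_{[0,s]}|Y'-\wt Y'|.
\]
\item[(ii)] The estimates~\eqref{eq: KNP growth} and~\eqref{eq: KNP Lipschitz} hold.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $0=t_0<t_1<\cdots$ with $t_l \uparrow T$.

\emph{(i)} Let $F_t(\bY) := \varphi_l$ for $t \in [t_l,t_{l+1})$ and $F_T(\bY) := 0$, where
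\[
\varphi_0 := 1, \qquad \varphi_1 := -1, \qquad \varphi_l := (-1)^l\min\big\{ 1,|Y'_{t_{l-1}}-Y'_{t_{l-2}}|^2 \big\} \quad \text{for } l \geq 2.
\]
Since $Y'$ has finite $p$-variation, $(\varphi_l) \in \ell^{p/2}$. The $\frac p2$-variation of such a step function is at most twice the $\ell^{p/2}$-norm of its sequence of values, so $\bF(\bY)$ is a controlled path. Among the indices $l$ for which $[t_l,t_{l+1})$ meets $[s,t]$, all but the first three satisfy $[t_{l-2},t_{l-1}] \subset [s,t]$. This gives $[\bF(\bY)]_{[s,t]} \lesssim 1+\|Y'\|_{p,[s,t]}^2$.

For the Lipschitz estimate, we use on the first three indices that $x \mapsto \min\{1,x^2\}$ is Lipschitz. On the others we use $|x^2-\wt x^2| = |x+\wt x|\,|x-\wt x|$ and H\"older's inequality. Finally, a solution has $Y'=F(\bY)$, so $Y'_{t_l}=(-1)^l$ by induction, and $Y'$ has infinite $p$-variation on $[0,T)$.

\emph{(ii)} Let $\chi(x) := \min\{1,(2|x|-1)^+\}$ and
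\[
F_t(\bY) := 1 + \sum_{l \geq 0} 2^l\chi\big( 2^{-l}Y'_{t_{l+1}-} \big)\1_{[t_{l+1},T]}(t).
\]
If $[\bY]_{[s,t]} \leq K$, only the terms with $t_{l+1} \in (s,t]$ and $2^l<2K$ contribute to the increments on $[s,t]$. Hence $[\bF(\bY)]_{[s,t]} \leq 4[\bY]_{[s,t]}$, and~\eqref{eq: KNP Lipschitz} holds with $L_K = 2\,\#\{l \geq 0 : 2^l<2K\}$. A solution has $Y'=2^l$ on $[t_l,t_{l+1})$, which is unbounded.
\end{proof}

\appendix

\section{Auxiliary estimates for controlled paths}\label{sec: appendix}

Recall the rescaled norms~\eqref{eq: scaled}, with $h=n^{-1/p}$.

\begin{lemma}\label{lem: gluing}
Let $[s,t]$ be the disjoint union of at most $3n$ intervals $I_l$. Then every jet-valued path $\bZ$ satisfies
\[
\|\bZ\|_{[s,t]} \lesssim h^{-N}\max_l\tn{\bZ}_{n,I_l}.
\]
To bound $[\bZ]_{[s,t]}$ in this way, one may first subtract any constant from $Z^0$.
\end{lemma}

\begin{proof}
Let $M$ denote the maximum, so that $|\bZ_s| \leq h^{-N}M$. Fix $j$ and a partition of $[s,t]$. The intervals of the partition that lie in a single $I_l$ contribute at most $3n(h^{-j}M)^{q_j}$ to $\sum|R^{\bZ,j}_{u,v}|^{q_j}$. There are fewer than $3n$ other intervals $[u,v]$, and for these~\eqref{eq: Gamma} gives
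\[
|R^{\bZ,j}_{u,v}| \leq 2h^{-j}M + \sum_{j<i<N}h^{-i}Mw(u,v)^{(i-j)/p} \lesssim h^{-j}M(1+nw(u,v))^{1/q_j}.
\]
By superadditivity, $\|R^{\bZ,j}\|_{q_j,[s,t]} \lesssim n^{1/q_j}h^{-j}M = h^{-N}M$. The last assertion holds because adding a constant to $Z^0$ does not change $[\bZ]_{[s,t]}$.
\end{proof}

\begin{lemma}\label{lem: right-continuity}
Let $(A,q)$ be one of $(X^j,p/j)$, $(X^j-\wt X^j,p/j)$, or $(R^{\bY,j},q_j)$ for a controlled path $\bY$. Then $t \mapsto \|A\|_{q,[s,t]}$ is right-continuous on $[s,T)$.
\end{lemma}

\begin{proof}
Let $t' \downarrow t$. Then $\|A\|_{q,(t,t']} \to 0$, since otherwise there would be infinitely many disjoint intervals on which the $q$-variation is bounded away from zero. As $A_{u,v}$ is right-continuous in $u$, we have $\|A\|_{q,[t,t']} = \|A\|_{q,(t,t']}$. At most one interval of a partition has $t$ in its interior, so
\[
\|A\|_{q,[s,t']} \leq \|A\|_{q,[s,t]} + \|A\|_{q,[t,t']} + \sup_{u \leq t \leq v \leq t'}|A_{u,v}-A_{u,t}|.
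\]
The supremum tends to zero by Chen's relation or by~\eqref{eq: cocycle}.
\end{proof}

For $\gamma<1$, the next lemma adapts to discontinuous controls the dyadic construction of Lyons and Victoir~\cite{LV07} and of Broux and Zambotti~\cite{BZ22}.

\begin{lemma}\label{lem: sewing}
Let $\gamma>0$ with $\gamma \neq 1$, and let $v \colon [0,T] \to \R$ be strictly increasing and right-continuous. Let $\Xi \colon \Delta_T \to E$ satisfy $|\delta\Xi_{s,u,t}| \leq v_{s,t}^\gamma$, and $\Xi_{s,t} \to 0$ as $t \downarrow s$. Then there is a right-continuous path $g$ with $g_0=0$ and $|g_{s,t}-\Xi_{s,t}| \leq c_\gamma v_{s,t}^\gamma$, where $c_\gamma$ depends only on $\gamma$.
\end{lemma}

\begin{proof}
Right-continuity follows from the estimate. By Tychonoff's theorem it suffices to construct $g$ on each finite set $P \subset [0,T]$ containing $0$ and $T$. For $J=[a,b]$ with endpoints in $P$, write $|J| := v_{a,b}$ and $e(J) := g_{a,b}-\Xi_{a,b}$.

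If $\gamma>1$, define $g$ by $e(J)=0$ for consecutive points. Among $r$ interior points of $J$ there is one whose two neighbours span an interval of length at most $2|J|/r$. Removing the points one at a time, as in~\cite{You36}, gives $|e(J)| \leq \sum_{r \geq 1}(2|J|/r)^\gamma$.

If $\gamma<1$, we build a tree of intervals, starting with $e([0,T])=0$. If $J=[a,b]$ has interior points in $P$, let $c<c'$ be the consecutive points of $P$ with $v_c \leq \frac12(v_a+v_b)<v_{c'}$. The children of $J$ are the non-degenerate intervals among $[a,c]$, $[c,c']$ and $[c',b]$. Choose $g_c$ and $g_{c'}$ such that $e(J')/|J'|$ is the same for all children $J'$. The sum of the $e(J')$ differs from $e(J)$ by at most $2|J|^\gamma$, so
\[
\frac{|e(J')|}{|J'|} \leq \frac{|e(J)|}{|J|} + 2|J|^{\gamma-1}.
\]
Only the outer children are split further, and their length is at most $|J|/2$. Summing a geometric series proves the estimate for all intervals of the tree.

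Consider a proper initial segment $[a,t]$ of a tree interval, and the smallest tree interval $[a,b]$ containing it. Then $t \geq c'$. So $[a,t]$ consists of at most two tree intervals and an initial segment $[c',t]$ with $|[c',t]| \leq \frac12|[a,t]|$. Since $|\delta e| = |\delta\Xi|$, iteration proves the estimate for initial segments. Final segments are treated in the same way. Any other interval with endpoints in $P$ splits, inside the smallest tree interval containing it, into a final segment, the middle child and an initial segment.
\end{proof}

\begin{lemma}\label{lem: two drivers}
Let $\wt\bV \in \cV_{\wt\bX}(\cL(\R^d;\R^k))$.
\begin{enumerate}
\item[(i)] For $\bV \in \cV_{\bX}(\cL(\R^d;\R^k))$ we have $\|\cI\bV;\wt\cI\wt\bV\| \lesssim \|\bV;\wt\bV\| + \|\wt\bV\|\,\|\bX;\wt\bX\|_p$.
\item[(ii)] There is $\bU \in \cV$ with $U^0_0=0$ and $\|\bU;\wt\cI\wt\bV\| \lesssim \|\wt\bV\|\,\|\bX;\wt\bX\|_p$.
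\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(i)} The functions $\Xi,\wt\Xi$ defining the two integrals satisfy
\[
-\delta(\Xi-\wt\Xi)_{s,u,t} = \sum_j \Big( (R^{\bV,j}-R^{\wt\bV,j})_{s,u}X^{j+1}_{u,t} + R^{\wt\bV,j}_{s,u}(X^{j+1}-\wt X^{j+1})_{u,t} \Big).
\]
The sewing lemma and H\"older's inequality give the required bound for $\|Q^0-\wt Q^0\|_{q_0}$. As $Q^{j+1}-\wt Q^{j+1} = R^{\bV,j}-R^{\wt\bV,j}$, the claim follows by subtracting the two identities~\eqref{eq: truncation}.

\emph{(ii)} We may assume that $\|\wt\bV\|=1$ and $\epsilon := \|\bX;\wt\bX\|_p>0$. The function
\[
v_t := \frac tT + w(0,t) + \wt w(0,t) + \sum_{j=1}^N \big( \epsilon^{-1}\|X^j-\wt X^j\|_{p/j,[0,t]} \big)^{p/j} + \sum_{j<N}\|R^{\wt\bV,j}\|_{q_j,[0,t]}^{q_j}
\]
is strictly increasing and right-continuous, with $v_T \lesssim 1$. Set $\theta := \frac12(p+N+1)$ and $\gamma_j := (\theta-j)/p$. Then $\gamma_0>1$, and $0<\gamma_j<1$ for $1 \leq j \leq N$. The path $\wt\bU := (\int_0^\cdot\wt\bV\dd\wt\bX,\wt V^0,\dots,\wt V^{N-1})$ is bounded by a constant, and by~\eqref{eq: sewing} its remainder satisfies $|\wt Q^j_{s,t}| \lesssim v_{s,t}^{\gamma_j}$.

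By downward induction we construct right-continuous paths $U^j = \wt U^j+g^j$ with $g^j_0=0$ such that $Q_{s,t} := \bU_t-\Gamma_{s,t}\bU_s$ satisfies
\begin{equation}\label{eq: transfer}
\sup|g^j| \lesssim \epsilon, \qquad |Q^j_{s,t}-\wt Q^j_{s,t}| \lesssim \epsilon v_{s,t}^{\gamma_j}.
\end{equation}
Take $g^N := 0$. Given the levels above $j$, we have $Q^j_{s,t}-\wt Q^j_{s,t} = g^j_{s,t}-\Xi_{s,t}$, where now
\[
\Xi_{s,t} := \sum_{i>j}\big( \Gamma^{j,i}_{s,t}U^i_s-\wt\Gamma^{j,i}_{s,t}\wt U^i_s \big).
\]
By~\eqref{eq: cocycle} and the induction hypothesis, $|\Xi_{s,t}| \lesssim \epsilon v_{s,t}^{1/p}$ and
\[
|\delta\Xi_{s,u,t}| = \Big| \sum_{i>j}\big( \Gamma^{j,i}_{u,t}Q^i_{s,u}-\wt\Gamma^{j,i}_{u,t}\wt Q^i_{s,u} \big) \Big| \lesssim \epsilon v_{s,t}^{\gamma_j}.
\]
Lemma~\ref{lem: sewing} therefore provides $g^j$ satisfying~\eqref{eq: transfer}.

Finally, discard the component $U^N$. The resulting path has the same initial value as $\wt\cI\wt\bV$, and the difference of the level $j$ remainders is
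\[
Q^j_{s,t}-\wt Q^j_{s,t} + (\Gamma^{j,N}_{s,t}-\wt\Gamma^{j,N}_{s,t})\wt V^{N-1}_s,
\]
which is bounded by $C\epsilon v_{s,t}^{1/q_j}$. This proves the estimate. The path is right-continuous and has finite $p$-variation by~\eqref{eq: basic}, so it is c\`adl\`ag.
\end{proof}

\begin{thebibliography}{KNP24}

\bibitem[AC26]{AC26} A.~Ananova and R.~Cont, \emph{Functional representation and functional calculus for controlled paths}, arXiv:2609.06228 (2026).

\bibitem[Aid24]{Aid24} S.~Aida, \emph{Rough differential equations containing path-dependent bounded variation terms}, J. Theoret. Probab. \textbf{37} (2024).

\bibitem[Ana23]{Ana23} A.~Ananova, \emph{Rough differential equations with path-dependent coefficients}, Ann. H. Lebesgue \textbf{6} (2023).

\bibitem[Bai14]{Bai14} I.~Bailleul, \emph{Flows driven by Banach space-valued rough paths}, S\'eminaire de Probabilit\'es XLVI, Springer, 2014.

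\bibitem[BZ22]{BZ22} L.~Broux and L.~Zambotti, \emph{The sewing lemma for $0<\gamma\leq 1$}, J. Funct. Anal. \textbf{283} (2022).

\bibitem[FH20]{FH20} P.~K. Friz and M.~Hairer, \emph{A course on rough paths}, second ed., Springer, 2020.

\bibitem[FS17]{FS17} P.~K. Friz and A.~Shekhar, \emph{General rough integration, L\'evy rough paths and a L\'evy--Kintchine-type formula}, Ann. Probab. \textbf{45} (2017).

\bibitem[FZ18]{FZ18} P.~K. Friz and H.~Zhang, \emph{Differential equations driven by rough paths with jumps}, J. Differential Equations \textbf{264} (2018).

\bibitem[GL26]{GL26} X.~Gao and N.~Li, \emph{Path-dependent rough differential equations in the full step-two range}, arXiv:2610.30931 (2026).

\bibitem[Gub04]{Gub04} M.~Gubinelli, \emph{Controlling rough paths}, J. Funct. Anal. \textbf{216} (2004).

\bibitem[GuL23]{GuL23} J.~Guyon and J.~Lekeufack, \emph{Volatility is (mostly) path-dependent}, Quant. Finance \textbf{23} (2023).

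\bibitem[KNP24]{KNP24} A.~P. Kwossek, A.~Neuenkirch and D.~J. Pr\"omel, \emph{Functional differential equations driven by c\`adl\`ag rough paths}, arXiv:2403.17573 (2024).

\bibitem[Lit30]{Lit30} J.~E. Littlewood, \emph{On bounded bilinear forms in an infinite number of variables}, Quart. J. Math. \textbf{1} (1930).

\bibitem[LV07]{LV07} T.~Lyons and N.~Victoir, \emph{An extension theorem to rough paths}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{24} (2007).

\bibitem[Lyo98]{Lyo98} T.~Lyons, \emph{Differential equations driven by rough signals}, Rev. Mat. Iberoamericana \textbf{14} (1998).

\bibitem[Moh84]{Moh84} S.-E.~A. Mohammed, \emph{Stochastic functional differential equations}, Pitman, 1984.

\bibitem[NNT08]{NNT08} A.~Neuenkirch, I.~Nourdin and S.~Tindel, \emph{Delay equations driven by rough paths}, Electron. J. Probab. \textbf{13} (2008).

\bibitem[Pit36]{Pit36} H.~R. Pitt, \emph{A note on bilinear forms}, J. London Math. Soc. \textbf{11} (1936).

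\bibitem[Pro05]{Pro05} P.~E. Protter, \emph{Stochastic integration and differential equations}, second ed., Springer, 2005.

\bibitem[Rin62]{Rin62} J.~R. Ringrose, \emph{Super-diagonal forms for compact linear operators}, Proc. London Math. Soc. (3) \textbf{12} (1962).

\bibitem[You36]{You36} L.~C. Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. \textbf{67} (1936).

\end{thebibliography}

\end{document}
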